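\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Kp}{\mathcal{K}^p(\mathbb{S}^n)}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{span}
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}
\newcommand{\heading}[1]{\par\vspace{0.9cm}\refstepcounter{section}%
\centerline{\large\bf\thesection. #1}\nopagebreak\vspace{0.5cm}\nopagebreak}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}}%
{\hfill$\blacksquare$\par\vspace{0.3cm}}

\begin{document}

\begin{center}
{\Large Projection Covariant Operations on the Sphere\\[0.15cm] via Dual Cones}
\end{center}
\begin{center}
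Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize\noindent{\bf Abstract.}
A short proof is given of the theorem of Besau and Schuster which
characterizes the spherical convex hull, up to sign, among
non-trivial binary operations by its projection covariance. The
argument needs only linear algebra and the separation theorem for
convex cones, and covariance is used for great circles alone.
\end{quote}

\heading{Introduction}

Many constructions in convex geometry are determined by the way they
interact with linear maps. For operations between two sets, this
point of view was developed by Gardner, Hug, and Weil \bcite{GHW1}
(see also \bcite{GHW2,GPS}). They showed that, for $n \geq 2$, an
operation $*$ between compact convex sets in $\R^n$ which commutes
with orthogonal projections is given, in terms of support functions,
by
\begin{equation}\label{ghw}
h_{K*L}(x) = h_M(h_K(-x),h_K(x),h_L(-x),h_L(x))
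\end{equation}
for some closed convex set $M \subseteq \R^4$. Minkowski addition is
one of infinitely many such operations.

Besau and Schuster \bcite{BS} (see also \bcite{Besau}) discovered
that the sphere is far more rigid. For convex bodies which share an
open hemisphere, a projection covariant operation must, up to sign,
return its first argument, its second argument, or their convex hull.
Their proof carries (\ref{ghw}) to each open hemisphere by gnomonic
projection. They compare two metrics on spherical convex bodies in
order to obtain continuity, use continuity to fix the sign, and show
that one set $M$ serves for all hemispheres. The set $M$ is then
analyzed through a series of functional equations involving the
arctangent and a distinction of cases. We know of no other proof in
the literature.

In this article we prove the theorem directly, without (\ref{ghw}),
continuity of the operation, or functional equations. We generate two
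spherical segments by four vectors $a_1,\ldots,a_4$ and ask whether
the result of the operation lies in the half-space with inner normal
$x$. The answer turns out to depend only on the four numbers
$x \cdot a_i$. But the lengths of the $a_i$ do not affect the
segments, so only the \emph{signs} of these numbers can matter.
Convexity then leaves just six operations.

Two ideas are taken from earlier work. Testing an operation on
segments and encoding it by a subset of $\R^4$ goes back to
\bcite{GHW1}, and segments were used in \bcite{BS} to compare
different hemispheres. The simplification comes from working with
dual cones and leaving the vectors $a_i$ unnormalized. A gnomonic
chart fixes their lengths and thereby hides the scaling symmetry on
which our proof rests.

\heading{Statement of principal results}

We adopt the setting of \bcite{BS}. Let $\Sn$ be the unit sphere of
$\R^{n+1}$, where $n \geq 2$. A \emph{convex body} is a nonempty
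closed set $K \subseteq \Sn$ whose cone
$\rad K = \{\lambda y : \lambda \geq 0,\ y \in K\}$ is convex. It is
\emph{proper} if it lies in one of the open hemispheres
\[\mathbb{S}_u^+ = \{y \in \Sn : u \cdot y > 0\}, \qquad u \in \Sn.\]
The proper convex bodies form the set $\Kp$, and
\[\C = \{(K,L) \in \Kp \times \Kp : K \cup L \subseteq \mathbb{S}_u^+
\mbox{ for some } u \in \Sn\}.\]
The \emph{convex hull} of a pair $(K,L) \in \C$ is the proper convex
body
\begin{equation}\label{hull}
\conv(K \cup L) = (\rad K + \rad L) \cap \Sn.
\end{equation}

A linear subspace $V$ of dimension $k+1$ determines the
\emph{$k$-sphere} $S = V \cap \Sn$, called a \emph{great circle} when
$k = 1$. Writing $\cdot\,|V$ for orthogonal projection onto $V$, one
defines the \emph{spherical projection} onto $S$ by
\begin{equation}\label{proj}
K|S = ((\rad K)|V) \cap \Sn.
\end{equation}
An operation $*\colon \C \to \Kp$ is \emph{projection covariant} if
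every $k$-sphere $S$, $0 \leq k \leq n-1$, satisfies
\begin{equation}\label{cov}
(K|S)*(L|S) = (K*L)|S \quad \mbox{whenever }
K \cup L \subseteq \mathbb{S}_u^+ \mbox{ for some } u \in S.
\end{equation}
The four operations which send $(K,L)$ to $K$, $-K$, $L$, and $-L$,
respectively, are called \emph{trivial}.

Our aim is the following result, which is Theorem 3 of \bcite{BS} and
the main theorem of that paper.

\begin{mainthm}[Besau and Schuster]\label{main}
The projection covariant operations $*\colon \C \to \Kp$ are precisely
the four trivial operations and the two operations
\[K*L = \conv(K \cup L) \qquad \mbox{and} \qquad K*L = -\conv(K \cup L).\]
\end{mainthm}

We shall need (\ref{cov}) only for $k = 1$. The case $k = 0$ alone
would not suffice.

\vspace{0.3cm}

\noindent{\bf Example:}

\noindent Any operation with $K*L \subseteq \conv(K \cup L)$ for all
$(K,L) \in \C$ satisfies (\ref{cov}) for $S = \{-u,u\}$, since both
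sides equal $\{u\}$. Taking the midpoint of the arc $\conv(K \cup L)$
therefore shows that Theorem \ref{main} does not extend to $n = 1$.

\vspace{0.3cm}

Section 3 lists the facts about dual cones that we use. Section 4
treats pairs of segments, and Theorem \ref{main} is deduced in
Section 5. The last section, which is not needed for the proof,
concerns continuous operations defined on all pairs of proper convex
bodies.

\heading{Background material on convex cones}

Everything in this section is standard; see, e.g., Chapter 1 of
\bcite{Schneider}. For $x \in \R^{n+1}$ and $K \subseteq \Sn$, put
$x \cdot K = \{x \cdot y : y \in K\}$. The \emph{dual cone} of $K$ is
the closed convex cone
\[K^\vee = \{x \in \R^{n+1} : x \cdot K \subseteq [0,\infty)\}.\]
By the separation theorem, a closed convex cone is the intersection
of the closed linear half-spaces containing it. Hence, a convex body
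is determined by its dual cone. If $K \in \Kp$, say
$K \subseteq \mathbb{S}_u^+$, then $u$ is an interior point of
$K^\vee$ and $-u \notin K^\vee$. Also, for $(K,L) \in \C$,
\begin{equation}\label{dualhull}
(-K)^\vee = -K^\vee \qquad \mbox{and} \qquad
(\conv(K \cup L))^\vee = K^\vee \cap L^\vee.
\end{equation}

By a \emph{cone in $\R$} we mean one of the sets $\{0\}$,
$[0,\infty)$, $(-\infty,0]$, $\R$. Let $S = V \cap \Sn$ and
$x \in V$. Since $x \cdot (y|V) = x \cdot y$ for all $y$, every cone
$A$ in $\R$ satisfies
\begin{equation}\label{dualproj}
x \cdot (K|S) \subseteq A \quad \Longleftrightarrow \quad
x \cdot K \subseteq A.
\end{equation}

Finally, let $\pos\{a,b\} = \{sa + tb : s,t \geq 0\}$. If $K$ is a
convex body in $\mathbb{S}_u^+$ and $S$ is a great circle through
$u$, then $K|S$ is a closed, possibly degenerate, arc of
$S \cap \mathbb{S}_u^+$. Thus $K|S = \pos\{a,b\} \cap \Sn$, where $a$
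and $b$ are its endpoints.

\heading{Auxiliary results}

Throughout this section, $*\colon \C \to \Kp$ satisfies (\ref{cov})
for all great circles. Suppose that
$K \cup L \subseteq \mathbb{S}_u^+$ and that $S = V \cap \Sn$ is a
great circle with $u, x \in V$. Then (\ref{cov}) and
(\ref{dualproj}) give
\begin{equation}\label{key}
x \in (K*L)^\vee \quad \Longleftrightarrow \quad
x \in ((K|S)*(L|S))^\vee.
\end{equation}

Every linear map $T\colon \R^{n+1} \to \R^4$ has the form
$Tx = (x \cdot a_1,\ldots,x \cdot a_4)$. We call $T$
\emph{admissible} if $Tu > 0$, coordinatewise, for some $u \in \Sn$.
In this case the segments
\[K_T = \pos\{a_1,a_2\} \cap \Sn \qquad \mbox{and} \qquad
L_T = \pos\{a_3,a_4\} \cap \Sn\]
lie in $\mathbb{S}_u^+$, and we put
\[Z_T = (K_T * L_T)^\vee.\]
The first lemma shows that a single subset of $\R^4$ describes all of
these cones.

\begin{lem}\label{universal}
There is a set $D \subseteq \R^4$ such that, for all admissible $T$
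and all $x \neq 0$,
\[x \in Z_T \quad \Longleftrightarrow \quad Tx \in D.\]
\end{lem}
\begin{pf}
Fix $x \neq 0$ and let $T, T'$ be admissible with $Tx = T'x$. The
conditions $Tu > 0$ and $T'u' > 0$ are open and $n+1 \geq 3$, so they
can be met by unit vectors $u, u'$ such that $x, u, u'$ are linearly
independent. Choose a linear map $T''$ with
\[T''x = Tx = T'x, \qquad T''u = Tu, \qquad T''u' = T'u'.\]
Then $T''$ is admissible and agrees with $T$ on $V = \lin\{x,u\}$.
This means that the vectors defining $T$ and $T''$ have the same
projections onto $V$. Hence $K_T|S = K_{T''}|S$ and
$L_T|S = L_{T''}|S$ for $S = V \cap \Sn$. By (\ref{key}), and by the
same argument for $T'$ and $\lin\{x,u'\}$,
\[x \in Z_T \quad \Longleftrightarrow \quad x \in Z_{T''}
\quad \Longleftrightarrow \quad x \in Z_{T'}.\]
Consequently, there is a set $D_x \subseteq \R^4$ such that, for all
admissible $T$, we have $x \in Z_T$ if and only if $Tx \in D_x$.

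It remains to show that $D_x = D_y$ for all $x, y \neq 0$. Passing
through a third vector if necessary, we may assume that $x$ and $y$
are linearly independent. Choose $u \in \Sn$ orthogonal to both, and
$w \in \lin\{x,y\}$ with $x \cdot w = y \cdot w = 1$. Given
$p \in \R^4$, define $T$ by $a_i = u + p_i w$. Then
\[Tu = (1,1,1,1) \qquad \mbox{and} \qquad Tx = Ty = p.\]
The segments $K_T$ and $L_T$ lie in the great circle
$S = \lin\{u,w\} \cap \Sn$, and by (\ref{cov}) so does $K_T * L_T$.
As $x - y$ is orthogonal to $S$, we have $x \in Z_T$ if and only if
$y \in Z_T$. Thus $p \in D_x$ if and only if $p \in D_y$.
\end{pf}

The freedom to rescale the vectors $a_i$ now determines the shape of
$D$.

\begin{lem}\label{product}
There are cones $A, B$ in $\R$ such that
$D = A \times A \times B \times B$.
\end{lem}
\begin{pf}
The set $D$ is nonempty, because each $Z_T$ has interior points. The
segments $K_T, L_T$, and with them $Z_T$, do not change if some $a_i$
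is multiplied by a positive number, or if $a_1, a_2$ or $a_3, a_4$
are interchanged. Hence, by Lemma \ref{universal}:
\begin{enumerate}
\item[(a)] $D$ is invariant under multiplication of any one
coordinate by a positive number, and under interchanging the first
two or the last two coordinates.
\end{enumerate}
Next, fix linearly independent $x, y, u \in \Sn$. For any
$p, q \in \R^4$ there is an admissible $T$ with $Tx = p$, $Ty = q$,
and $Tu = (1,1,1,1)$. By Lemma \ref{universal}, $p + tq \in D$ if and
only if $x + ty \in Z_T$, and $q \in D$ if and only if $y \in Z_T$.
Since $Z_T$ is a closed convex cone, it follows that:
\begin{enumerate}
\item[(b)] if $p, q \in D$, then $p + q \in D$;
\item[(c)] if $p + tq \in D$ for all $t > 0$, then $p \in D$.
\end{enumerate}
By (a) and (c), a point of $D$ remains in $D$ when any of its
coordinates is replaced by $0$. Together with (b), this gives
$D = D_1 \times \cdots \times D_4$, where
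$D_i = \{s \in \R : se_i \in D\}$ and $e_1,\ldots,e_4$ is the
standard basis. Each $D_i$ contains $0$. So, by (a), each $D_i$ is a
cone in $\R$, $D_1 = D_2$, and $D_3 = D_4$.
\end{pf}

\heading{Proof of Theorem \ref{main}}

We prove Theorem \ref{main} in the following slightly sharper form.

\begin{theorem}\label{refined}
For an operation $*\colon \C \to \Kp$, the following are equivalent:
\begin{enumerate}
\item[(i)] $*$ is projection covariant.
\item[(ii)] $*$ satisfies {\rm (\ref{cov})} for all great circles $S$.
\item[(iii)] For a fixed $\varepsilon \in \{-1,1\}$, the operation
$*$ is one of
\[(K,L) \mapsto \varepsilon K, \qquad (K,L) \mapsto \varepsilon L,
\qquad (K,L) \mapsto \varepsilon \conv(K \cup L).\]
\end{enumerate}
\end{theorem}
\begin{pf}
Orthogonal projections are linear, so (iii) implies (i) by
(\ref{hull}) and (\ref{proj}). Since $n \geq 2$, (i) implies (ii).

Assume (ii) and let $A, B$ be the cones of Lemma \ref{product}. We
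claim that, for all $(K,L) \in \C$,
\begin{equation}\label{formula}
(K*L)^\vee = \{x \in \R^{n+1} : x \cdot K \subseteq A \mbox{ and }
x \cdot L \subseteq B\}.
\end{equation}
Both sides contain $0$, so let $x \neq 0$. Choose $u$ with
$K \cup L \subseteq \mathbb{S}_u^+$ and a great circle
$S = V \cap \Sn$ with $u, x \in V$. The endpoints $a_1, a_2$ of $K|S$
and $a_3, a_4$ of $L|S$ define an admissible $T$ with $K_T = K|S$ and
$L_T = L|S$. By (\ref{key}) and Lemmas \ref{universal} and
\ref{product},
\begin{align*}
x \in (K*L)^\vee \ &\Longleftrightarrow\ x \in Z_T
\ \Longleftrightarrow\ Tx \in A \times A \times B \times B\\
&\Longleftrightarrow\ x \cdot (K|S) \subseteq A \mbox{ and }
x \cdot (L|S) \subseteq B.
\end{align*}
In view of (\ref{dualproj}), this proves (\ref{formula}).

For $K = L = \{u\}$, formula (\ref{formula}) reads
$(K*L)^\vee = \{x : x \cdot u \in A \cap B\}$. Being the dual cone of
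a proper convex body, this set has interior points and is not all of
$\R^{n+1}$. Thus $A \cap B$ is a half-line
$H = \varepsilon\,[0,\infty)$, and $(A,B)$ is one of the pairs
$(H,\R)$, $(\R,H)$, $(H,H)$. By (\ref{dualhull}), the right side of
(\ref{formula}) is then the dual cone of $\varepsilon K$,
$\varepsilon L$, or $\varepsilon \conv(K \cup L)$, respectively. As
convex bodies are determined by their dual cones, (iii) follows.
\end{pf}

We remark that the number of arguments plays no role in the proof.
With $\R^{2m}$ in place of $\R^4$, it shows that the projection
covariant operations on $m$-tuples of convex bodies sharing an open
hemisphere are the maps
\[(K_1,\ldots,K_m) \mapsto \varepsilon \conv \bigcup_{j \in J} K_j,\]
where $\varepsilon \in \{-1,1\}$ and
$\emptyset \neq J \subseteq \{1,\ldots,m\}$ are fixed. The Euclidean
counterpart is Theorem 3.5 of \bcite{GHW2}.

\heading{Continuous operations}

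As in \bcite{BS}, call an operation on all of $\Kp \times \Kp$
projection covariant if its restriction to $\C$ is. Besau and
Schuster observed that continuity in the Hausdorff metric then
excludes the convex hull. Their argument gives the following.

\begin{theorem}\label{continuous}
A continuous operation $*\colon \Kp \times \Kp \to \Kp$ is projection
covariant if and only if it agrees with a trivial operation on the
closure of $\C$.
\end{theorem}
\begin{pf}
The condition is clearly sufficient. For the converse, take
orthogonal $u, v \in \Sn$ and put $v_t = u \cos t + v \sin t$. As $t$
increases to $\pi$, the pairs $(\{u\},\{v_t\}) \in \C$ converge in
$\Kp \times \Kp$, while their convex hulls converge to a closed half
circle, which is not proper. So Theorem \ref{main} shows that $*$ is
trivial on $\C$ and hence, by continuity, on its closure.
\end{pf}

Theorem 1 in the arXiv version of \bcite{BS} asserts triviality on
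all of $\Kp \times \Kp$. With the definition above, however, the
restriction to the closure of $\C$ is necessary, because $\C$ is not
dense. This has no bearing on the main theorem.

\vspace{0.3cm}

\noindent{\bf Example:}

\noindent Let $d(K,L) \in [0,\pi]$ be the distance from $(K,L)$ to
$\C$, measured by the larger of the two spherical Hausdorff
distances. Let $\vartheta_t$ be the rotation through the angle $t$ in
a fixed two-dimensional subspace $V$. The operation
\[K*L = \vartheta_{d(K,L)}K\]
is continuous and returns $K$ on $\C$, so it is projection covariant.
Now let $K$ be a cap of radius $\pi/4$ with center in $V$. By
compactness of $\Sn$, each pair in the closure of $\C$ lies in a
closed hemisphere, whereas $K \cup (-K)$ does not. Hence
$d(K,-K) > 0$ and $K*(-K) \neq K$, so $*$ is not trivial.

\end{document}
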